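\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NR}{N_{\mathbf{R}}}
\newcommand{\na}{\mathrm{na}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\sk}{\mathrm{Sk}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\CPSH}{\mathrm{CPSH}}
\newcommand{\RMA}{\mathrm{MA}_{\mathbf{R}}}
\newcommand{\NAMA}{\mathrm{MA}^{\mathrm{na}}}

\begin{document}
\title[Non-Archimedean Calabi--Yau potentials via a finite map]{Non-Archimedean Calabi--Yau Potentials via a Finite Map to Projective Space}
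\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y.~Wang's theorem that the generalized Calabi ansatz solves a non-Archimedean Monge--Amp\`ere equation on the complement of an anticanonical divisor. The potential is the pullback of a toric function under a finite map to $\PP^n$, so its Monge--Amp\`ere measure can be read off from one convex function on $\R^n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $D$ be a simple normal crossing anticanonical divisor on a Fano manifold $\bar X$ of dimension $n$. The affine variety $X=\bar X\setminus D$ carries a holomorphic volume form $\Omega$, and any strictly plurisubharmonic solution of
\[(dd^c\psi)^n=(\sqrt{-1})^{n^2}\,\Omega\wedge\bar\Omega\]
is the potential of a Ricci-flat metric. Complete metrics of this kind were found in \cite{TY90} for smooth $D$, starting from the ansatz of \cite{Cal79}. Two proportional components were treated in \cite{CL24}, and fewer than $n$ ample components in the recent preprint \cite{LL26}. For $d$ proportional components, the model at infinity is a convex function $u$ on $\R^d_{\ge0}$, the \emph{generalized Calabi ansatz} of \cite{CL24} and \cite{CTY24}.

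Wang \cite{Wan25} studied the corresponding equation on the Berkovich analytification $X^\na$ over the trivially valued field $\C$. There the Monge--Amp\`ere operator $\NAMA$ is that of Chambert-Loir and Ducros \cite{CLD25}, and the volume form is replaced by the Lebesgue measure $\mu^\na$ on the essential skeleton $\sk(X)$. Our purpose is to give a simpler proof of the main theorem of \cite{Wan25}.

\begin{alphthm}[Wang]\label{thm:A}
Let $n>d\ge1$. On an $n$-dimensional complex Fano manifold $\bar X$, consider a reduced simple normal crossing divisor $D=D_1+\dots+D_d\in|{-}K_{\bar X}|$ whose components have classes proportional to one ample class, so that its dual complex is a $(d-1)$-simplex. Let $X=\bar X\setminus D$. Then the equation
\[\NAMA(\psi^\na)=\mu^\na\]
has a continuous plurisubharmonic solution on $X^\na$. One solution is given in terms of the generalized Calabi ansatz by formula \eqref{eq:psi}.
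\end{alphthm}

Proportionality is the standing hypothesis of \cite[\S2.1]{Wan25}. It is not repeated in the introduction of that paper, but the theorem is made precise and proved under it in \cite[\S5]{Wan25}. Without it the ansatz need not give a plurisubharmonic function; see \S\ref{sec:prop}. Like \cite{Wan25}, we take as given the existence of $u$ and the construction of $\NAMA$. We use no result proved in \cite{Wan25}.

The proof in \cite{Wan25} embeds $\bar X$ by a full basis of sections of a very ample line bundle. The tropical image is a union of many $n$-dimensional cones, and the measure sits on a face where several of them meet. That proof therefore needs a cellular decomposition, a study of preimages of quasimonomial valuations, a computation in four cases on the span of each cone, and a special mollification to keep the mass inside the cones. It also needs a $C^1$ convex extension of $u$ to $\R^d$.

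We use exactly $n+1$ sections. They define a finite map $f\colon\bar X\to\PP^n$, under which $D$ is the preimage of $d$ coordinate hyperplanes. The tropical image is now a vector space, so there are no cells and any smoothing will do. The potential comes from a convex function $v$ on this space. We write $v$ as a minimum of values of $u$ on the orthant, so that $u$ need not be extended and all subgradients of $v$ come from one minimization with separated variables. This computes the pushforward of $\NAMA(\psi^\na)$ under $f$. Nothing is lost in pushing forward, because almost every point for the resulting measure has only one preimage.

The candidate solution is Wang's. So is the observation that the factor $(\sum_i\partial_iu)^{n-d}$ in the equation for $u$ measures a simplex of subgradients, while the boundary condition excludes singular mass. The same factor occurs in Y.~Li's work on compact degenerations \cite{Li23}. Comparisons between real and non-Archimedean Monge--Amp\`ere measures are well known: see \cite{BPS14} and \cite{BGJK21} for toric varieties, \cite{Vil21} for skeletons of models, and \cite{Lin26} for subvarieties of toric varieties. Lemma~\ref{lem:push} is an elementary statement of this type. Noether normalization, partial minimization of convex functions, and the rigidity of valuations with rationally independent values are classical. Our contribution is to combine them so that a single chart suffices.

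\subsection*{Organization}
We recall the ansatz in \S\ref{sec:ansatz}, and the definitions we need from non-Archimedean geometry in \S\ref{sec:berk} and \S\ref{sec:MA}. Theorem~\ref{thm:A} is proved in three steps in \S\ref{sec:proof}. The hypotheses are discussed in \S\ref{sec:remarks}.

\subsection*{Notation}
\begin{itemize}
\item We put $k=n-d$.
\item The vector $(1,\dots,1)$, of any length, is written $\one$. Thus $p\cdot\one=\sum_ip_i$.
\item A morphism and its analytification are denoted by the same letter.
\end{itemize}

\section{The generalized Calabi ansatz}\label{sec:ansatz}

\subsection{Setup}\label{sec:setup}
Let $(\bar X,D)$ be as in Theorem~\ref{thm:A}, and let $s_i$ be a section cutting out $D_i$. Fix a very ample line bundle $M$ and positive integers $a_i$ with $a_iD_i\in|M|$. In the notation of \cite{Wan25}, $M=eL$ and $a_i=e/b_i$. The intersection $Z=D_1\cap\dots\cap D_d$ is smooth of dimension $k\ge1$. It is connected by the Lefschetz theorem, hence irreducible. We write $\eta$ for its generic point.

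\subsection{The convex function}
The following result defines the ansatz. For $d=1$ the solution is a multiple of $t^{(n+1)/n}$. The constant $c$ is adjusted by rescaling $u$.

\begin{theorem}[{\cite[Corollary 1.1 and Proposition 5.1]{CTY24}}]\label{thm:CTY}
For every $c>0$ there is a convex function $u\in C^1(\R^d_{\ge0})\cap C^\infty(\R^d_{>0})$ such that
\begin{align}
(\nabla u\cdot\one)^k\det D^2u&=c\quad\text{on }\R^d_{>0},\label{eq:pde}\\
\nabla u\cdot\one&=0\quad\text{on }\partial\R^d_{\ge0}.\label{eq:bc}
\end{align}
It is positive away from the origin and homogeneous of degree $(n+d)/n$.
\end{theorem}

We note two consequences. A line parallel to $\one$ meets the orthant in a ray that starts on the boundary. By \eqref{eq:bc} and convexity, $u$ is therefore \emph{nondecreasing in the direction $\one$}. By \eqref{eq:pde}, the Hessian of $u$ is positive definite on $\R^d_{>0}$, so $\nabla u$ \emph{maps $\R^d_{>0}$ diffeomorphically onto its image}.

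\section{Interlude I: Valuations and skeletons}\label{sec:berk}

\subsection{The essential skeleton}
A point of $X^\na$ is a semivaluation $\nu\colon\mathcal O(X)\to\R\cup\{\infty\}$ that is trivial on $\C^\times$. It has a center on $\bar X$, and morphisms of projective varieties send centers to centers. For a section $s$ of a line bundle on $\bar X$, one defines $\nu(s)\in[0,\infty]$ by trivializing the bundle at the center. Thus $\nu(s)>0$ exactly when $s$ vanishes at the center.

Let $(R,\mathfrak m)$ be the local ring of $\bar X$ at $\eta$. Local equations $z_1,\dots,z_d$ of the $D_i$ generate $\mathfrak m$. Working modulo successive powers of $\mathfrak m$, we can expand any nonzero $h\in R$ as an $\mathfrak m$-adically convergent series $\sum_\alpha h_\alpha z^\alpha$. Here each $h_\alpha$ is zero or a unit of $R$, and not all are zero. For $r\in\R^d_{\ge0}$, the formula
\begin{equation}\label{eq:monomial}
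\nu_r(h)=\min\{r\cdot\alpha: h_\alpha\neq0\}
\end{equation}
defines the \emph{quasimonomial valuation} with weights $r$; see \cite[\S\S3--4]{JM12}. The map $r\mapsto\nu_r$ is a homeomorphism onto a subset of $X^\na$. This subset is the essential skeleton $\sk(X)$, and $\mu^\na$ is the image of the Lebesgue measure $dr$.

\subsection{The torus}
Let $\T$ be the dense torus of $\PP^n$, with homogeneous coordinates $T_1,\dots,T_{n+1}$. Put $\NR=\R^{n+1}/\R\one$. We normalize Lebesgue measure on $\NR$ and on its dual by their standard lattices. The map $\trop\colon\T^\na\to\NR$, which sends $\nu$ to the class of $(\nu(T_j/T_1))_j$, is proper. It has a continuous section $x\mapsto\gamma_x$, given on Laurent polynomials of degree zero by
\[\gamma_x\Big(\sum_\beta b_\beta T^\beta\Big)=\min\{\beta\cdot x: b_\beta\ne0\}.\]
The image $\sk(\T)$ of this section is closed in $\T^\na$. For a morphism $f\colon U\to\T$ we write $f^\trop=\trop\circ f$.

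\section{Interlude II: The Monge--Amp\`ere operators}\label{sec:MA}

\subsection{The real operator}
For a convex function $w\colon\NR\to\R$, let $\partial w(x)$ be the set of linear forms $\ell$ such that $w-\ell$ attains its minimum at $x$. The Alexandrov measure $\RMA(w)$ assigns to a Borel set $E$ the volume of $\partial w(E)=\bigcup_{x\in E}\partial w(x)$. It equals $\det(D^2w)\,dx$ for smooth $w$, and it is weakly continuous under locally uniform convergence \cite[\S\S1.1--1.2]{Gut16}.

\subsection{The non-Archimedean operator}
On the analytification of an $n$-dimensional variety there is a sheaf $\CPSH$ of continuous plurisubharmonic functions. Each section $\psi$ has a positive Radon measure $\NAMA(\psi)=(d'd''\psi)^n$. We need three facts from the construction, which allows trivially valued fields.

\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{P1} If $g_1,\dots,g_m$ are invertible on an open set $V$ and $w\colon\R^m\to\R$ is convex, then the function $\nu\mapsto w(\nu(g_1),\dots,\nu(g_m))$ belongs to $\CPSH(V)$ \cite[Corollaire 8.2.4]{CLD25}.
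\item\label{P2} The operator $\NAMA$ commutes with restriction to open sets, and it is weakly continuous under locally uniform convergence \cite[\S8.8]{CLD25}.
\item\label{P3} Let $f\colon U\to\T$ be finite and flat, and let $w\colon\NR\to\R$ be \emph{smooth} and convex. Then $\NAMA(w\circ f^\trop)$ is obtained by placing $n!\det(D^2w)\,dx$ on $\sk(\T)$ and lifting it to $f^{-1}(\sk(\T))$, each point being counted with the local degree of $f$. This is how the integral of an $(n,n)$-form is defined; see \cite[\S\S3.5, 3.7]{CLD12}, or the account in \cite[\S7]{Gub16}.
\end{enumerate}

\begin{lemma}\label{lem:push}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $m<n$, the function in \ref{P1} has zero Monge--Amp\`ere measure.
\item Let $f\colon U\to\T$ be finite and flat, and let $w\colon\NR\to\R$ be convex. Then $\NAMA(w\circ f^\trop)$ is supported on $f^{-1}(\sk(\T))$, and its pushforward under $f^\trop$ is $n!\deg(f)\,\RMA(w)$.
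\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $w$ is smooth. Then (a) holds because $\R^m$ carries no nonzero $(n,n)$-form. Part (b) follows from \ref{P3}, since the local degrees in a fiber add up to $\deg f$. In general, mollify $w$ and apply \ref{P2}. Both assertions in (b) pass to the limit, because $f^{-1}(\sk(\T))$ is closed and $f^\trop$ is proper.
\end{proof}

\section{Non-Archimedean Calabi--Yau potentials}\label{sec:proof}

Keep the setup of \S\ref{sec:setup}, and let $u$ be the function of Theorem~\ref{thm:CTY} for
\begin{equation}\label{eq:c}
c=\frac{k!}{n!\,(M^n)\,a_1\cdots a_d}.
\end{equation}
Following \cite{Wan25}, we consider the function
\begin{equation}\label{eq:psi}
\psi^\na(\nu)=u\big(a_1\nu(s_1),\dots,a_d\nu(s_d)\big),\qquad\nu\in X^\na.
\end{equation}

\subsection*{Outline}
In Step 1 we write $\psi^\na=v\circ f^\trop$, with $f$ finite and $v$ convex. In Step 2 we compute $\RMA(v)$. In Step 3 we lift the result to $X^\na$.

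\subsection*{Step 1: A finite map to $\PP^n$}
Put $\sigma_i=s_i^{a_i}\in H^0(\bar X,M)$ for $i\le d$. Since $\dim Z=k$, we can choose $k+1$ further sections $\sigma_{d+1},\dots,\sigma_{n+1}$ of $M$ with no common zero on $Z$. We obtain a morphism
\[f=[\sigma_1:\dots:\sigma_{n+1}]\colon\bar X\to\PP^n.\]
As $f^*\mathcal O(1)=M$ is ample, $f$ is finite of degree $(M^n)$. It is flat because both varieties are smooth of dimension $n$. Let $U=f^{-1}(\T)\subseteq X$.

Write points of $\R^{n+1}=\R^d\times\R^{k+1}$ as $(t,y)$, and their classes in $\NR$ as $[t,y]$. Each class has a unique \emph{normalized} representative, whose smallest coordinate is $0$. Define $v\colon\NR\to\R$ by $v([t,y])=u(t)$ for normalized $(t,y)$. The other nonnegative representatives arise by adding positive multiples of $\one$, and $u$ is nondecreasing in that direction. Hence
\begin{equation}\label{eq:v}
v(x)=\min\big\{u(t):(t,y)\in\R^{n+1}_{\ge0},\ [t,y]=x\big\}.
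\end{equation}
Taking convex combinations of representatives, we see from \eqref{eq:v} that $v$ is convex.

\begin{lemma}\label{lem:psh}
We have $\psi^\na=v\circ f^\trop$ on $U^\na$. Moreover $\psi^\na\in\CPSH(X^\na)$, and the support of $\NAMA(\psi^\na)$ lies in $U^\na$.
\end{lemma}

\begin{proof}
The functions $g_j=\sigma_j/\sigma_1$ are regular on $X$, and $g_1=1,g_2,\dots,g_d$ are invertible. Since the $\sigma_j$ have no common zero, $\min_j\nu(\sigma_j)=0$. Therefore
\begin{equation}\label{eq:normalized}
a_i\nu(s_i)=\nu(g_i)-\min_{1\le j\le n+1}\nu(g_j)\qquad(\nu\in X^\na,\ i\le d).
\end{equation}
This proves the first assertion.

Now fix $\nu'\in X^\na$ and let $J=\{j:\nu'(g_j)=\infty\}$, a set of indices larger than $d$. The conditions $\nu(g_j)>0$ for $j\in J$ and $\nu(g_j)<\infty$ for $j\notin J$ define an open neighborhood $V$ of $\nu'$. As $\nu(g_1)=0$, replacing $\nu(g_j)$ by $0$ for all $j\in J$ does not change the minimum in \eqref{eq:normalized} on $V$. So $\psi^\na|_V$ is a convex function, namely a restriction of $v$, of the $n-|J|$ quantities $\nu(g_j)$ with $j\notin J\cup\{1\}$. These $g_j$ are invertible on $V$, so $\psi^\na|_V\in\CPSH(V)$ by \ref{P1}. If $\nu'\notin U^\na$, then $J\ne\emptyset$, and $\NAMA(\psi^\na)$ vanishes on $V$ by Lemma~\ref{lem:push}(a).
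\end{proof}

\subsection*{Step 2: The real Monge--Amp\`ere measure}
The equation for $u$ enters in the following computation.

\begin{proposition}\label{prop:real}
For a Borel set $E\subseteq\NR$, put $E'=\{t\in\R^d_{>0}:[t,0]\in E\}$. Then
\[\RMA(v)(E)=\frac{c}{k!}\,\Leb(E').\]
\end{proposition}

\begin{proof}
The linear forms on $\NR$ are $\ell=p\cdot t-q\cdot y$, where $p\in\R^d$ and $q=(q_0,\dots,q_k)$ satisfy $p\cdot\one=q\cdot\one$. Lebesgue measure on the space of these forms is $dp\,dq_1\cdots dq_k$. We discard the null set on which some $q_j$ is zero.

Let $(t,y)$ be normalized. By \eqref{eq:v}, we have $\ell\in\partial v([t,y])$ exactly when $(t,y)$ minimizes
\[(t',y')\longmapsto\big(u(t')-p\cdot t'\big)+q\cdot y'\qquad\text{on }\R^d_{\ge0}\times\R^{k+1}_{\ge0}.\]
The two summands are minimized separately. The second is minimal at $y$ if and only if all $q_j$ are positive and $y=0$. In that case $p\cdot\one>0$. By \eqref{eq:bc}, the first summand then has negative derivative in the direction $\one$ at every boundary point of the orthant. So it is minimal at $t$ if and only if $t\in\R^d_{>0}$ and $p=\nabla u(t)$. Thus, up to a null set,
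\[\partial v(E)=\big\{(p,q):p\in\nabla u(E'),\ q\in\R^{k+1}_{>0},\ q\cdot\one=p\cdot\one\big\}.\]
For fixed $p$, the point $(q_1,\dots,q_k)$ runs over a simplex of volume $(p\cdot\one)^k/k!$. Substituting $p=\nabla u(t)$ and using \eqref{eq:pde}, we get
\[\RMA(v)(E)=\int_{\nabla u(E')}\frac{(p\cdot\one)^k}{k!}\,dp=\frac1{k!}\int_{E'}(\nabla u\cdot\one)^k\det D^2u\,dt=\frac c{k!}\,\Leb(E').\qedhere\]
\end{proof}

\subsection*{Step 3: Lifting to the skeleton}
Let $G\subseteq\R^d_{>0}$ be the set of points whose coordinates are linearly independent over $\Q$. Its complement lies in countably many hyperplanes, so $G$ has full measure. For $t\in\R^d_{\ge0}$, put $\iota(t)=\nu_{(t_1/a_1,\dots,t_d/a_d)}\in\sk(X)$.

\begin{lemma}\label{lem:lift}
If $t\in G$ and $\nu\in U^\na$ satisfies $f(\nu)=\gamma_{[t,0]}$, then $\nu=\iota(t)$.
\end{lemma}

\begin{proof}
Put $r_i=t_i/a_i$. By \eqref{eq:normalized} we have $\nu(s_i)=r_i>0$, so the center $\xi$ of $\nu$ lies in $Z$. Its image $f(\xi)$ is the center of $\gamma_{[t,0]}$, which is the generic point of the $k$-plane $\{T_1=\dots=T_d=0\}$. The closure of $\xi$ thus has dimension at least $k$. Since $Z$ is irreducible of dimension $k$, we get $\xi=\eta$. So $\nu$ is nonnegative on $R$, it vanishes on units, and $\nu(z_i)=r_i$.

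Let $0\ne h\in R$, expanded as in \eqref{eq:monomial}. Choose an integer $m$ with $m\min_ir_i>\nu_r(h)$, and write
\[h=\sum_{|\alpha|<m}h_\alpha z^\alpha+h',\qquad h'\in\mathfrak m^m.\]
Then $\nu(h')>\nu_r(h)$. On the nonzero terms of the sum, $\nu$ takes the values $r\cdot\alpha$. The smallest of these is $\nu_r(h)$, and they are pairwise distinct because $t\in G$. The ultrametric inequality now gives $\nu(h)=\nu_r(h)$. Hence $\nu=\nu_r$.
\end{proof}

We can now prove Theorem~\ref{thm:A} in its explicit form.

\begin{theorem}
With $c$ as in \eqref{eq:c}, the function \eqref{eq:psi} belongs to $\CPSH(X^\na)$ and satisfies $\NAMA(\psi^\na)=\mu^\na$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:psh}, $\psi^\na\in\CPSH(X^\na)$, and $\lambda=\NAMA(\psi^\na)$ is the measure $\NAMA(v\circ f^\trop)$ on $U^\na$. By Lemma~\ref{lem:push}(b), it is supported on $f^{-1}(\sk(\T))$, and
\[f^\trop_*\lambda=n!\,(M^n)\,\RMA(v).\]
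By Proposition~\ref{prop:real}, $\RMA(v)$ is concentrated on $\{[t,0]:t\in G\}$. So $\lambda$-almost every $\nu$ satisfies $f(\nu)=\gamma_{[t,0]}$ for some $t\in G$, and then $\nu=\iota(t)$ by Lemma~\ref{lem:lift}. For a Borel set $B\subseteq X^\na$ it follows that
\[\lambda(B)=(f^\trop_*\lambda)\big(\{[t,0]:t\in G,\ \iota(t)\in B\}\big)=n!\,(M^n)\,\frac c{k!}\,\Leb\big(\iota^{-1}(B)\big).\]
Finally $\Leb(\iota^{-1}(B))=a_1\cdots a_d\,\mu^\na(B)$, so \eqref{eq:c} gives $\lambda(B)=\mu^\na(B)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Hypotheses and normalization}
The argument in \S\ref{sec:proof} does not use that $\bar X$ is Fano, that $D$ is anticanonical, or that $u$ is homogeneous. It applies to any simple normal crossing divisor with $d<n$ components on a complex projective manifold, provided that positive multiples of the components lie in one ample linear system. In that generality, $\sk(X)$ stands for the cone of valuations $\nu_r$.

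The constant \eqref{eq:c} differs from the one in \cite{Wan25}, which is defined by a count of cells. This does not affect the existence statement, since $\NAMA$ is homogeneous of degree $n$. For $d=1$, our normalization gives
\[\psi^\na(\nu)=\tfrac n{n+1}\,(D^n)^{-1/n}\,\nu(s_1)^{(n+1)/n}.\]

\subsection{The role of proportionality}\label{sec:prop}
Let $C\subseteq\PP^2$ be a smooth cubic, and take $\bar X=\PP^2\times\PP^2$ with $D_1=C\times\PP^2$ and $D_2=\PP^2\times C$. Then $D$ is anticanonical and its dual complex is a segment, but its components are not proportional. A flex tangent meets $C$ in a single point, so the product of two flex tangents meets $X$ in an affine plane, with coordinates $\zeta_1,\zeta_2$. For any $a_1,a_2>0$, the function \eqref{eq:psi} restricts on this plane to
\[u\big(3a_1\max(\log|\zeta_1|,0),\ 3a_2\max(\log|\zeta_2|,0)\big).\]
If it were plurisubharmonic, it would be convex in $(\log|\zeta_1|,\log|\zeta_2|)$. However, Euler's identity gives $\partial_1u(1,0)>0$, so $\partial_2u(1,0)<0$ by \eqref{eq:bc}. Hence $s\mapsto u(1,\max(s,0))$ is not convex. Pairs like this one require a different potential, and we make no claim about them. For the complex equation with ample components that are not proportional, see \cite{LL26}.

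\end{document}
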